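\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ex}{\operatorname{ex}}

\title{A linear bound on the number of vertices of out-degree $k$ in minimally $k$-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-connected digraph is \emph{minimally $k$-connected} if it ceases to be $k$-connected whenever an arc is deleted.
Mader proved that, for $k\ge2$, such a digraph of order $n$ has $\Omega_k(\sqrt n)$ vertices of out-degree $k$.
We show that it has at least $2n/(k+5)^2$ of them.
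The coefficient cannot be raised above $3/(k^2+k+3)$, so its order of magnitude is best possible.
We also prove that every minimally $k$-arc-connected simple digraph has at least $k+1$ vertices of out-degree $k$, and at least $n/(120k^2)$ of them when $k\ge4$.
The first of these statements was conjectured by Mader, and the second answers a question of his in a stronger form.
The bound for vertex-connectivity extends to a directed counterpart of Chu's prescribed-set form of Halin's removable-edge theorem.
\end{abstract}

\section{Introduction}
Digraphs in this paper are finite and have no loops or parallel arcs; two opposite arcs are allowed.
For a digraph $D$ with vertex set $V$, we write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of a vertex $v$.
For $X\subseteq V$, let $d^+(X)$ and $d^-(X)$ be the numbers of arcs leaving and entering $X$, and let $N^+(X)$ be the set of vertices outside $X$ with an in-neighbor in $X$.
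We call $D$ \emph{$k$-connected} if $|V|\ge k+1$ and $D-S$ is strongly connected whenever $|S|<k$.
We call $D$ \emph{$k$-arc-connected} if $|V|\ge2$ and $d^+(X)\ge k$ for every nonempty $X\subsetneq V$.
A graph or digraph has one of these properties \emph{minimally} if it loses the property whenever an edge or arc is deleted.

A basic question about minimally connected graphs and digraphs is how many of their vertices have the least possible degree.
The surveys~\cite{Mader96,Kriesell13} describe its history.
Halin~\cite{Halin69} showed that every minimally $k$-connected graph has a vertex of degree $k$.
Mader~\cite{Mader72} showed that every cycle of such a graph contains one, and deduced that they make up at least a fraction $(k-1)/(2k-1)$ of the vertices.

Mader~\cite{Mader85} later extended his cycle theorem to digraphs.
The directed theorem does not say whether the vertex it provides has small in-degree or small out-degree.
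For out-degrees alone, the best bound that we know of is the following.

\begin{theorem}[Mader~\cite{Mader02}]\label{thm:sqrt}
Every minimally $k$-connected digraph of order $n$ has at least $k+1$ vertices of out-degree $k$.
If $k\ge2$, then it has at least $a_k\sqrt n$ of them, where $a_k>0$ depends only on $k$.
\end{theorem}

The restriction $k\ge2$ is needed, as a path with every edge replaced by two opposite arcs shows.
Theorem~\ref{thm:sqrt} leaves open whether digraphs behave like graphs.

\begin{problem}\label{prob:linear}
Let $k\ge2$. Is there a constant $c>0$ such that every minimally $k$-connected digraph of order $n$ has at least $cn$ vertices of out-degree $k$?
\end{problem}

Our main result gives a positive answer.

\begin{theorem}\label{thm:main}
Let $k\ge2$. Every minimally $k$-connected digraph of order $n$ has at least
\[
\frac{2n}{(k+5)^2}
\]
vertices of out-degree $k$.
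\end{theorem}

In contrast to the undirected case, the coefficient has to tend to zero as $k$ grows, and it has to do so quadratically.

\begin{theorem}\label{thm:example}
For all $k\ge2$ and $m\ge1$, there is a minimally $k$-connected digraph of order $(k^2+k+3)m+2k$ with exactly $3m+2k$ vertices of out-degree $k$.
\end{theorem}

For arc-connectivity, Mader~\cite{Mader74} proved that every minimally $k$-arc-connected digraph has two vertices whose in-degree and out-degree both equal $k$.
In~\cite{Mader96} he raised the following conjecture and problem, which depend on the absence of parallel arcs.

\begin{conjecture}\label{conj:arc}
Every minimally $k$-arc-connected digraph has at least $k+1$ vertices of out-degree $k$.
\end{conjecture}

\begin{problem}\label{prob:arc}
Let $k\ge4$. Is there a constant $c>0$ such that, in every minimally $k$-arc-connected digraph of order $n$, the number of vertices of out-degree $k$ plus the number of vertices of in-degree $k$ is at least $cn$?
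\end{problem}

Fan, Hu, Yang, and Zhao~\cite{FHYZ} found four vertices of out-degree $k$ for $k\ge3$.
Yuan and Cai~\cite{YC00} proved that the sum in Problem~\ref{prob:arc} is at least $2k+2$, and Yuan, Kang, and Cai~\cite{YKC00} gave a partial answer to that problem.
For large $k$, a positive answer also follows from a result of Cheriyan and Thurimella~\cite{CT00}, by which only $O(\sqrt k\,n)$ arcs have both a tail of out-degree above $k$ and a head of in-degree above $k$.
We prove Conjecture~\ref{conj:arc}, and we solve Problem~\ref{prob:arc} for every $k\ge4$ using out-degrees alone.

\begin{theorem}\label{thm:arc-exact}
Let $k\ge1$. Every minimally $k$-arc-connected digraph has at least $k+1$ vertices of out-degree $k$.
\end{theorem}

\begin{theorem}\label{thm:arc-linear}
Let $k\ge4$. Every minimally $k$-arc-connected digraph of order $n$ has at least $n/(120k^2)$ vertices of out-degree $k$.
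\end{theorem}

The complete digraph of order $k+1$ shows that Theorem~\ref{thm:arc-exact} is sharp.

Chu~\cite{Chu26} strengthened Halin's theorem so as to find a removable edge outside a prescribed vertex set $W$.
If there is no such edge, then the edges outside $W$ form a forest by Mader's cycle theorem, and Chu examines the separator that belongs to a pendant edge of this forest.
We state Theorem~\ref{thm:prescribed} in the same prescribed-set form, and its proof also uses a forest.
The difficulty in a digraph is that no arc into a vertex of in-degree $k$ is removable, so the forest contains only some of the arcs and a single leaf gives no contradiction.
We therefore uncross the separators of all its arcs and count them together.
Uncrossing is a standard technique (see~\cite{Frank11}), and laminar families were used to count non-removable arcs in~\cite{CT00}.

Section~2 contains the prescribed-set theorem and the proof of Theorem~\ref{thm:main}, and Section~3 contains the construction for Theorem~\ref{thm:example}.
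Section~4 collects lemmas on cuts of size $k$, which are used in Section~5 to prove Theorems~\ref{thm:arc-exact} and~\ref{thm:arc-linear}.

\section{Removable arcs outside a prescribed set}

Two sets \emph{overlap} if they intersect and neither contains the other.
A family is \emph{laminar} if no two of its members overlap.
A laminar family of nonempty subsets of an $m$-set has at most $2m$ members.
The following fact is also well known.

\begin{observation}\label{obs:uncross}
Let $\mathcal L$ be laminar, and suppose that a set $X$ overlaps $Y\in\mathcal L$.
Then each of $X\cap Y$ and $X\cup Y$ overlaps fewer members of $\mathcal L$ than $X$ does.
\end{observation}
\begin{proof}
Neither set overlaps $Y$. Let $Y'\in\mathcal L$ be a member that does not overlap $X$.
If $Y'\supseteq X$, then $Y'\supseteq X\cup Y$.
Otherwise $Y'$ is contained in or disjoint from $X$, and hence it is also contained in or disjoint from $Y$.
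In all cases $Y'$ overlaps neither $X\cap Y$ nor $X\cup Y$.
\end{proof}

An arc $e$ of a $k$-connected digraph $D$ is \emph{$k$-removable} if $D-e$ is $k$-connected, and \emph{$k$-essential} otherwise.
For each $k$-essential arc $e$, we fix a partition $(A_e,S_e,B_e)$ of $V$ such that $|S_e|\le k-1$ and $e$ is the one and only arc from $A_e$ to $B_e$.
The next lemma is the mechanism behind Mader's directed cycle theorem~\cite{Mader85}.
We include a proof because we need both of its conclusions.

\begin{lemma}\label{lem:same-head}
Let $e=ug$ and $f=vg$ be distinct $k$-essential arcs of a $k$-connected digraph, where $d^-(g)\ge k+1$.
Then $A_e\cap A_f=\emptyset$ and $|A_f|<|B_e|$.
\end{lemma}
\begin{proof}
Put $A=A_e\cap A_f$ and $B=B_e\cap B_f$. Then $g\in B$, $u\notin A_f$, and $v\notin A_e$.
The sets
\[
S_1=(S_e\cup S_f)\setminus(B_e\cup B_f)\qquad\text{and}\qquad S_2=(S_e\cup S_f)\setminus(A_e\cup A_f)
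\]
satisfy $|S_1|+|S_2|=|S_e|+|S_f|\le2k-2$.

Suppose that $A\ne\emptyset$.
Since $N^+(A)\subseteq S_1$ and $g\notin A\cup S_1$, we have $|S_1|\ge k$, and so $|S_2|\le k-2$.
Every arc entering $B$, other than $e$ and $f$, has its tail in $S_2$.
If $B=\{g\}$, then $d^-(g)\le k$.
Otherwise the set $S_2\cup\{g\}$, of size at most $k-1$, meets every path from $A$ to $B\setminus\{g\}$.
Both are impossible, so $A=\emptyset$.

The vertex $g$ and its in-neighbors other than $u$ and $v$ are at least $k$ vertices outside $A_e\cup A_f$.
Hence $|A_e|+|A_f|+k\le|V|\le|A_e|+|B_e|+k-1$.
\end{proof}

\begin{theorem}\label{thm:prescribed}
Let $k\ge2$, let $D$ be a $k$-connected digraph of order $n$, and let $W\subseteq V$.
Suppose that $d^+(v)\ge k+1$ for every $v\notin W$.
If $2n>(k+5)^2|W|$, then $D$ has a $k$-removable arc whose tail is not in $W$.
\end{theorem}
\begin{proof}
Set $U=V\setminus W$ and $w=|W|$, and suppose that every arc with tail in $U$ is $k$-essential.
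Let $H=\{g\in V:d^-(g)\ge k+1\}$ and $h=|H|$.
Let $F$ be the set of arcs with tail in $U$ and head in $H$, and let $U_0$ be the set of vertices of $U$ that are not tails of arcs of $F$.

\begin{claim}\label{clm:budget}
$|U_0|+(k-1)h\le kw$.
\end{claim}
\begin{proof}
View $F$ as a bipartite graph between $U\setminus U_0$ and a disjoint copy of $H$.
Suppose that it has a cycle $e_1e_2\cdots e_{2q}$, where $e_1$ and $e_2$ share their head, $e_2$ and $e_3$ share their tail, and so on.
Lemma~\ref{lem:same-head} gives $|B_{e_1}|>|A_{e_2}|$.
Applied to the reverse of $D$, it gives $|A_{e_2}|>|B_{e_3}|$.
Continuing around the cycle, we obtain $|B_{e_1}|>|B_{e_1}|$, which is absurd.
Thus $F$ is a forest, and $|F|\le|U|-|U_0|+h$.
Every vertex outside $H$ has in-degree $k$, so
\[
(k+1)|U|\le\sum_{v\in U}d^+(v)\le|F|+k(n-h)\le|U|-|U_0|+h+k(|U|+w-h).
\]
Rearranging proves the claim.
\end{proof}

Fix a set $R$ of $k$ vertices.
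Every nonempty $X\subseteq V\setminus R$ satisfies $|N^+(X)|\ge k$, because $N^+(X)$ either contains $R$ or separates $X$ from some vertex.
Call such a set $X$ \emph{tight} if $|N^+(X)|=k$.
For any sets $X,Y$ and any vertex $z$, we have
\begin{equation}\label{eq:point}
[z\in N^+(X\cap Y)]+[z\in N^+(X\cup Y)]\le[z\in N^+(X)]+[z\in N^+(Y)],
\end{equation}
where the brackets denote truth values.
Summing over $z$ shows that if $X$ and $Y$ are intersecting tight sets, then $X\cap Y$ and $X\cup Y$ are tight and equality holds in~\eqref{eq:point} for every $z$.

A tight set $X$ \emph{isolates} an arc $vg$ if $g\notin X$ and $v$ is the only in-neighbor of $g$ in $X$.
An arc of $F$ is \emph{good} if some tight set isolates it.
If $e\in F$ and $A_e\cap R=\emptyset$, then $A_e$ is tight and isolates $e$.
By Lemma~\ref{lem:same-head}, the sets $A_e$ of the arcs $e\in F$ with a given head are pairwise disjoint, so at most $k$ of them meet $R$.
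Hence at most $kh$ arcs of $F$ are not good.
Let $U_1$ be the set of vertices of $U$ that are not tails of good arcs.
By Claim~\ref{clm:budget},
\begin{equation}\label{eq:U1}
|U_1|\le|U_0|+kh\le kw+h.
\end{equation}

Let $\mathcal L$ be a maximal laminar family of tight sets, and let $t$ be the number of its inclusion-minimal members.

\begin{claim}\label{clm:laminar}
Every good arc is isolated by a member of $\mathcal L$.
\end{claim}
\begin{proof}
Among the tight sets that isolate a good arc $vg$, choose $X$ to overlap as few members of $\mathcal L$ as possible.
Suppose that $X$ overlaps $Y\in\mathcal L$.
If $v\in Y$, then $X\cap Y$ isolates $vg$.
If $v\notin Y$, then $g\in N^+(X)\setminus N^+(X\cap Y)$, and equality in~\eqref{eq:point} gives $g\in N^+(X\cup Y)$ and $g\notin N^+(Y)$.
In this case $X\cup Y$ isolates $vg$.
Both outcomes contradict Observation~\ref{obs:uncross}.
So $X$ overlaps no member, and $X\in\mathcal L$ by maximality.
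\end{proof}

For a good arc $e$, let $X_e$ be the smallest member of $\mathcal L$ containing its tail.
It is contained in a member that isolates $e$, so it isolates $e$ as well.

\begin{claim}\label{clm:good}
There are at most $k(t+2h)$ good arcs.
\end{claim}
\begin{proof}
Let $\mathcal C\subseteq\mathcal L$ be a chain whose members all have the same intersection with $H$, and let $X$ be its largest member.
If $X_e\in\mathcal C$, then the head of $e$ lies in $H\setminus X_e$, and hence in $N^+(X)$.
Two distinct good arcs $e,f$ with $X_e\subseteq X_f$ have distinct heads, since $X_f$ contains both tails and isolates $f$.
Therefore at most $k$ good arcs $e$ have $X_e\in\mathcal C$.

It remains to cover $\mathcal L$ by $t+2h$ such chains.
The nonempty sets of the form $X\cap H$ with $X\in\mathcal L$ form a laminar family, so there are at most $2h$ of them.
The members giving any one of these sets form a chain.
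Every other member is disjoint from $H$ and contains a minimal member, and those containing a given minimal member form a chain.
\end{proof}

\begin{claim}\label{clm:leaves}
$t\le w+|U_1|/2$.
\end{claim}
\begin{proof}
The minimal members of $\mathcal L$ are pairwise disjoint, so at most $w$ of them meet $W$.
Let $X\subseteq U$ be a minimal member.
Then $|X|\ge2$ by the degree condition.
Suppose that $X$ contains the tail of a good arc $e=vg$.
Then $X=X_e$, and so
\[
N^+(X\setminus\{v\})\subseteq(N^+(X)\setminus\{g\})\cup\{v\}.
\]
Thus $X\setminus\{v\}$ is tight and can be added to $\mathcal L$, a contradiction.
Hence $X\subseteq U_1$, and the claim follows.
\end{proof}

Every vertex lies in $W$, lies in $U_1$, or is the tail of a good arc.
By Claims~\ref{clm:good} and~\ref{clm:leaves} and by~\eqref{eq:U1},
\[
2n\le2(k+1)w+(k+2)|U_1|+4kh\le(k^2+4k+2)w+(5k+2)h.
\]
Claim~\ref{clm:budget} gives $h\le kw/(k-1)$, and $(5k+2)k/(k-1)=5k+7+7/(k-1)\le5k+14$.
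Therefore $2n\le(k^2+9k+16)w\le(k+5)^2w$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the set of vertices of out-degree $k$.
Since no arc is $k$-removable, Theorem~\ref{thm:prescribed} gives $2n\le(k+5)^2|W|$.
\end{proof}

\section{Digraphs with few vertices of out-degree $k$}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Write $[k]=\{1,\dots,k\}$.
Take sets $R=\{r_1,\dots,r_k\}$ and $Z=\{z_1,\dots,z_k\}$.
For each $t\in[m]$, take a set $Y_t$ of three vertices and, for each $c\in[k]$, a set $K_{t,c}=\{q^1_{t,c},\dots,q^k_{t,c}\}$ and a vertex $x_{t,c}$.
Put $x_{0,c}=r_c$.
The digraph $D$ has the following arcs.
\begin{enumerate}
\item[(a)] All arcs within $K_{t,c}$, and all arcs from $K_{t,c}$ to $x_{t,c}$.
\item[(b)] The arcs $x_{t-1,i}\,q^i_{t,c}$ and $x_{m,i}\,z_c$ for all $t\in[m]$ and $i,c\in[k]$.
\item[(c)] The arcs $q^i_{t,c}\,r_i$ for $i\le k-2$.
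\item[(d)] All arcs from $Z\cup Y_1\cup\dots\cup Y_m$ to $R$.
\item[(e)] For each $t$, split the $3k$ vertices $q^{k-1}_{t,c},q^k_{t,c},x_{t,c}$ with $c\in[k]$ into three sets of size $k$, keeping each pair $\{q^{k-1}_{t,c},q^k_{t,c}\}$ together. Match these sets with the vertices of $Y_t$, and add all arcs from each set to its vertex.
\end{enumerate}
The splitting in (e) exists: put $\lfloor k/2\rfloor$ pairs into each of two sets, and add one vertex $x_{t,c}$ to each of them if $k$ is odd.
The order of $D$ is as stated.
The vertices in $R\cup Z\cup Y_1\cup\dots\cup Y_m$ have out-degree $k$, and the others have out-degree $k+1$.
Every vertex outside $R$ has in-degree $k$.

To show that $D$ is $k$-connected, let $|S|\le k-1$.
The $k$ paths
\[
L_c=x_{1,c}\,q^c_{2,c}\,x_{2,c}\cdots q^c_{m,c}\,x_{m,c}\,z_c\qquad(c\in[k])
\]
are disjoint.
For $i\ne j$, the $k$ paths $r_i\,q^i_{1,c}\,L_c\,r_j$ are internally disjoint.
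Hence the nonempty set $R\setminus S$ lies in one strong component of $D-S$.

Next, list the vertices in the following order: $R$, the sets $K_{1,c}$, the vertices $x_{1,c}$, the sets $K_{2,c}$, and so on, ending with $Z$ and the sets $Y_t$.
Every $v\notin R$ is the end of $k$ paths that start at earlier vertices and share only $v$.
For $v=q^j_{t,c}$ these are $x_{t-1,j}\,v$ and $x_{t-1,i}\,q^i_{t,c}\,v$ with $i\ne j$; for other vertices they are the entering arcs.
If $v\notin S$, then one of these paths avoids $S$.
By induction, every vertex of $D-S$ can be reached from $R\setminus S$ in $D-S$.

For the other direction, fix $t$ and $c$, omit them from the notation, and let $y\in Y_t$ be the common out-neighbor of $q^{k-1}$ and $q^k$.
There are $k$ disjoint paths from $K$ to $R$: the arcs $q^ir_i$ for $i\le k-2$, the path $q^{k-1}yr_{k-1}$, and the path that goes from $q^k$ to $x$, follows $L_c$, and ends at $r_k$.
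One of them avoids $S$.
Since $K$ is complete, every vertex of $K\setminus S$ reaches $R\setminus S$ in $D-S$.
So does every vertex of $(Z\cup Y_1\cup\dots\cup Y_m)\setminus S$, by (d).
Finally, each $x_{t,c}$ has an out-neighbor outside $S$ of one of these two kinds.
Thus $D$ is $k$-connected.

An arc whose head has in-degree $k$ or whose tail has out-degree $k$ is $k$-essential.
This leaves the arcs $q^ir_i$ in (c).
After deleting $x$, $y$, and the $k-3$ vertices $q^j$ with $j\le k-2$ and $j\ne i$, the arc $q^ir_i$ is the only arc leaving $\{q^i,q^{k-1},q^k\}$.
So it is $k$-essential too.
\end{proof}

\section{Auxiliary results on cuts of size $k$}

In this section and the next, $D$ is a minimally $k$-arc-connected digraph of order $n$.
Let $W$ be its set of vertices of out-degree $k$, and call a vertex \emph{heavy} if its in-degree exceeds $k$.
For $X\subseteq V$, put
\[
w(X)=|X\cap W|\qquad\text{and}\qquad\ex(X)=\sum_{v\in X}(d^-(v)-k).
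\]
Counting all arcs by their heads and by their tails gives
\begin{equation}\label{eq:total}
\ex(V)\ge|V\setminus W|.
\end{equation}

A set $X$ is \emph{out-tight} if $d^+(X)=k$, and \emph{in-tight} if $d^-(X)=k$.
Two sets \emph{cross} if they overlap and their union is not $V$.
This relation is unchanged when one of the sets is replaced by its complement.
Fix a maximal family $\mathcal F$ of pairwise non-crossing out-tight sets.
The next lemma is standard.

\begin{lemma}\label{lem:cover}
Every arc leaves a member of $\mathcal F$.
\end{lemma}
\begin{proof}
By minimality, each arc $e$ leaves an out-tight set $X$.
Choose $X$ to cross as few members of $\mathcal F$ as possible, and suppose that it crosses $Y\in\mathcal F$.
The sum $d^+(X)+d^+(Y)$ equals $d^+(X\cap Y)+d^+(X\cup Y)$ plus the number of arcs between $X\setminus Y$ and $Y\setminus X$.
Hence $X\cap Y$ and $X\cup Y$ are out-tight, there are no such arcs, and $e$ leaves $X\cap Y$ or $X\cup Y$.
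Choose $r\notin X\cup Y$, and replace each member of $\mathcal F$ containing $r$ by its complement.
The resulting family is laminar, so Observation~\ref{obs:uncross} contradicts the choice of $X$.
Thus $X$ crosses no member, and $X\in\mathcal F$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $\mathcal Y$ be a laminar family of in-tight sets with $w(Y)\le k/2$ for all $Y\in\mathcal Y$.
Suppose that every arc that lies within a member of $\mathcal Y$ and has its tail outside $W$ enters some member of $\mathcal Y$.
For a heavy vertex $g$ covered by $\mathcal Y$, let $Y_g$ be the smallest member containing $g$.
Then $g$ has more than $k/2$ in-neighbors outside $Y_g$, and
\[
\ex(Y_g)\le|Y_g|+w(Y_g)-k-1\le|Y_g\setminus W|-1.
\]
\end{lemma}
\begin{proof}
The last inequality follows from $2w(Y_g)\le k$.
Put $Y=Y_g$, and let $j\le k$ be the number of in-neighbors of $g$ outside $Y$.
An arc from $Y$ to $g$ enters no member of $\mathcal Y$, so its tail is in $W$.
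Hence
\begin{equation}\label{eq:own}
1\le d^-(g)-k\le j+w(Y)-k\le w(Y).
\end{equation}
In particular, $j>k/2$.
Since only $k$ arcs enter $Y$, distinct heavy vertices $g$ have distinct sets $Y_g$.

We prove the bound on $\ex(Y)$ by induction on $|Y|$.
Let $Y_{g_1},\dots,Y_{g_s}$ be the maximal sets of the form $Y_{g'}$ properly contained in $Y$.
They are disjoint, and they contain all heavy vertices of $Y$ except $g$.
Thus $\ex(Y)=d^-(g)-k+\sum_i\ex(Y_{g_i})$.

Suppose that $s=0$.
Summing in-degrees over $Y$ gives $k|Y|+1\le|Y|(|Y|-1)+k$, that is, $(|Y|-1)(|Y|-k)\ge1$.
So $|Y|\ge k+1$, and the bound follows from~\eqref{eq:own}.

If $s\ge2$, then~\eqref{eq:own} and induction give $\ex(Y)\le|Y|+2w(Y)-2k-2$, which suffices.

Suppose that $s=1$, and put $Y'=Y_{g_1}$.
The vertex $g_1$ has more than $k/2\ge w(Y')$ in-neighbors outside $Y'$, and at most $k-j$ of them lie outside $Y$.
Hence $|Y\setminus Y'|\ge w(Y')+j-k$, and
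\[
\ex(Y)\le(j+w(Y)-k)+(|Y'|+w(Y')-k-1)\le|Y|+w(Y)-k-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:half}
If $X\in\mathcal F$ and $|X|\ge2$, then $w(X)>k/2$.
\end{lemma}
\begin{proof}
Let $X$ be an inclusion-minimal counterexample, and set $a=w(X)\le k/2$.
The number $m$ of arcs within $X$ satisfies
\begin{equation}\label{eq:inside}
k|X|+|X\setminus W|-k\le m\le|X|(|X|-1).
\end{equation}
Thus $(|X|-1)(|X|-k)\ge|X\setminus W|$.
This gives $|X|\ge k>a$, so $X\setminus W\ne\emptyset$, and then it gives $|X|\ge k+1$.

Let $\mathcal Y$ consist of the sets $V\setminus X'$, with $X'\in\mathcal F$, that are contained in $X$.
No two of them cross or cover $V$, so $\mathcal Y$ is laminar.
Consider an arc $vg$ within $X$ with $v\notin W$, and let it leave $X'\in\mathcal F$.
Then $X'$ meets $X$ and does not contain $X$.
Also $X'\not\subseteq X$, since otherwise the minimality of $X$ would give $X'=\{v\}$ and $v\in W$.
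Hence $X\cup X'=V$, and $vg$ enters $V\setminus X'\in\mathcal Y$.
So Lemma~\ref{lem:excess} applies to $\mathcal Y$.

Let $Y_1,\dots,Y_s$ be the maximal sets of the form $Y_g$, and let $O$ be the set of heavy vertices of $X$ not covered by $\mathcal Y$.
If $O=\emptyset$, then
\[
m=k|X|+\sum_i\ex(Y_i)-d^-(X)\le k|X|+|X\setminus W|-s-k.
\]
By~\eqref{eq:inside}, $s=0$.
The equality above then gives $m\le k|X|-k$, which contradicts~\eqref{eq:inside} because $X\setminus W\ne\emptyset$.

Thus $O\ne\emptyset$.
A vertex of $O$ has at most $a$ in-neighbors in $X$, since they all lie in $W$.
Let $\rho$ be the number of arcs from $V\setminus X$ to $Y_1\cup\dots\cup Y_s$.
Counting the arcs within $X$ by their heads gives
\[
m\le k|X|+\sum_i\ex(Y_i)-\rho-(k-a).
\]
Together with~\eqref{eq:inside}, this yields
\[
|X|+\rho\le2a+\sum_i\ex(Y_i)\le k+\sum_i\bigl(|Y_i|+w(Y_i)-k-1\bigr).
\]
If $s=0$, this contradicts $|X|\ge k+1$.
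If $s\ge2$, the right-hand side is less than $|X|$, again a contradiction.
If $s=1$, then $|X\setminus Y_1|+\rho<k/2$.
But $Y_1=Y_g$ for some $g$, and each of the more than $k/2$ in-neighbors of $g$ outside $Y_1$ either lies in $X\setminus Y_1$ or contributes to $\rho$.
This final contradiction proves the lemma.
\end{proof}

\begin{corollary}\label{cor:both}
Every $X\in\mathcal F$ meets $W$.
If $V\setminus X$ contains a heavy vertex, then $V\setminus X$ also meets $W$.
\end{corollary}
\begin{proof}
An out-tight singleton is contained in $W$, so the first statement follows from Lemma~\ref{lem:half}.
Suppose that the second fails, and choose a counterexample with $Y=V\setminus X$ minimal.
A heavy vertex $g\in Y$ has an in-neighbor $v\in Y$, since $d^-(Y)=k$.
Let $vg$ leave $X'\in\mathcal F$.
The set $X'$ meets $Y$ and does not contain $Y$, and $X'\not\subseteq Y$ because $X'$ meets $W$.
As $X'$ and $Y$ do not cross, $g\in V\setminus X'\subsetneq Y$, contrary to the choice of $Y$.
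\end{proof}

\section{Proofs of Theorems~\ref{thm:arc-exact} and~\ref{thm:arc-linear}}

\begin{proof}[Proof of Theorem~\ref{thm:arc-exact}]
Suppose that $|W|\le k$, and let $\mathcal Y=\{V\setminus X:X\in\mathcal F,\ |X|\ge2\}$.
By Lemma~\ref{lem:half}, each $Y\in\mathcal Y$ has $w(Y)<k/2$, and no two members of $\mathcal F$ of size at least two are disjoint.
So no two members of $\mathcal Y$ cover $V$, and $\mathcal Y$ is laminar.
By Lemma~\ref{lem:cover}, every arc with tail outside $W$ enters a member of $\mathcal Y$.
Hence Lemma~\ref{lem:excess} applies.

Every heavy vertex has an in-neighbor outside $W$, so it is covered by $\mathcal Y$.
Let $Y_1,\dots,Y_s$ be the maximal sets of the form $Y_g$.
By~\eqref{eq:total} and Lemma~\ref{lem:excess},
\[
|V\setminus W|\le\ex(V)=\sum_i\ex(Y_i)\le|V\setminus W|-s.
\]
Thus $s=0$, and therefore $V=W$.
This is impossible, since $n\ge k+1$.
\end{proof}

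\begin{proof}[Proof of Theorem~\ref{thm:arc-linear}]
Set $w=|W|$ and fix a vertex $r$.
For every $X\in\mathcal F$ such that both $X$ and $V\setminus X$ meet $W$, take the one of these two sets that avoids $r$.
The sets taken form a laminar family, and they all meet $W$.
Grouping them by their intersection with $W$ partitions this family into at most $2w$ chains.

For such a chain $\mathcal C$, let $Z(\mathcal C)$ be its largest member minus its smallest member.
Then $Z(\mathcal C)\cap W=\emptyset$.
The sets $Z(\mathcal C)$ are pairwise disjoint.
Indeed, if the largest members of two chains intersect, then one chain has a strictly larger intersection with $W$, and each of its members contains every member of the other.

Say that $\mathcal C$ \emph{cuts} an arc if the arc leaves an out-tight member or enters an in-tight member of $\mathcal C$.
By Lemma~\ref{lem:cover} and Corollary~\ref{cor:both}, every arc with a heavy head is cut by some chain.
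Call an arc with a heavy head \emph{inner} if it is cut by a chain $\mathcal C$ with both of its ends in $Z(\mathcal C)$, and \emph{outer} otherwise.
An outer arc cut by $\mathcal C$ leaves the smallest or the largest out-tight member of $\mathcal C$, or enters the smallest or the largest in-tight member.
Hence there are at most $8kw$ outer arcs.

A heavy vertex is \emph{active} if it is the head of at least $k+1$ inner arcs, and \emph{inactive} otherwise.
Every inactive vertex is the head of an outer arc, so there are at most $8kw$ inactive vertices.

Fix a chain $\mathcal C$ and put $Z=Z(\mathcal C)$.
List the active vertices in $Z$ as $g_1,\dots,g_s$, so that every member of $\mathcal C$ containing $g_{i+1}$ contains $g_i$.
Let $P_i$ be the largest out-tight member of $\mathcal C$ that avoids $g_i$, and let $Q_i$ be the smallest in-tight member that contains $g_i$.
Every inner arc with head $g_i$ leaves $P_i$ or enters $Q_i$.
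Each of these sets accounts for at most $k$ arcs, so both of them exist.
Note that $P_i\subseteq P_{i+1}$, $Q_i\subseteq Q_{i+1}$, and $P_i\subseteq Q_i$.

Let $p_i$ and $q_i$ be the numbers of in-neighbors of $g_i$ in $P_i$ and outside $Q_i$, respectively.
Then $p_i$, $q_i$, and $y_i:=p_i+q_i-k$ all lie between $1$ and $k$.
Put $y(\mathcal C)=y_1+\dots+y_s$.
By~\eqref{eq:total},
\begin{equation}\label{eq:lower}
n-w\le\ex(V)\le8kw+\sum_{\mathcal C}y(\mathcal C).
\end{equation}

Only $k$ arcs leave $P_i$, only $k$ arcs enter $Q_{i+1}$, and $D$ has no parallel arcs.
So, for $1\le i<s$,
\begin{equation}\label{eq:pair}
p_i+p_{i+1}\le k+|P_{i+1}\setminus P_i|\qquad\text{and}\qquad q_i+q_{i+1}\le k+|Q_{i+1}\setminus Q_i|.
\end{equation}
Call the index $i$ \emph{rigid} if both inequalities are equalities and $P_{i+1}\setminus Q_i$ contains no heavy vertex.
A rigid index $i$ has the following properties.
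\begin{enumerate}
\item[(i)] Every arc leaving $P_i$ or entering $Q_{i+1}$ has head $g_i$ or $g_{i+1}$.
\item[(ii)] Every vertex of $P_{i+1}\setminus P_i$ is an in-neighbor of $g_{i+1}$.
\item[(iii)] If $i\ge2$, then $g_{i-1}\in P_i$. If $i\le s-2$, then $g_{i+2}\notin Q_{i+1}$.
\item[(iv)] $P_{i+1}\subseteq Q_i$.
\end{enumerate}
Properties (i) and (ii) express equality in~\eqref{eq:pair}.
If $g_{i-1}\notin P_i$, then $P_i=P_{i-1}$, and $p_{i-1}\ge1$ contradicts (i).
The other half of (iii) is symmetric.
If (iv) fails, then $Q_i\subsetneq P_{i+1}$, and every vertex of $P_{i+1}\setminus Q_i$ has in-degree $k$ and out-degree above $k$.
However, the sum $\sum_{v\in X}(d^+(v)-d^-(v))=d^+(X)-d^-(X)$ is nonpositive for $X=P_{i+1}$ and nonnegative for $X=Q_i$, a contradiction.

\begin{claim}\label{clm:rigid}
No four consecutive indices are rigid.
\end{claim}
\begin{proof}
We first show that $P_{i+1}=P_i\cup\{g_i\}$ whenever $i-1$, $i$, and $i+1$ are rigid.
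By (iii), we have $g_{i-1}\in P_i$, $g_i\in P_{i+1}$, and $g_{i+1}\notin Q_i$.
By (i), the arcs leaving $P_{i+1}$ therefore end outside $Q_i$, and the arcs entering $Q_i$ end in $P_{i+1}$.
So no arc enters $Q_i\setminus P_{i+1}$.
This set must be empty, and (iv) gives $Q_i=P_{i+1}$.

Now let $N=Q_i\setminus(P_i\cup\{g_i\})$.
By (i), no arc leaving $P_i$ or entering $Q_i$ ends in $N$.
Hence every arc entering $N$ has tail $g_i$.
If $N\ne\emptyset$, then $|N|\ge k$, and (ii) gives $p_{i+1}\ge|P_{i+1}\setminus P_i|\ge k+1$, which is impossible.
Thus $P_{i+1}=P_i\cup\{g_i\}$.

Suppose that $i-1,i,i+1,i+2$ are all rigid.
Then $P_{i+1}=P_i\cup\{g_i\}$ and $P_{i+2}=P_{i+1}\cup\{g_{i+1}\}$.
Applying (i) to $i$, $i+1$, and $i+2$, we see that the only arcs that can leave $P_{i+2}$ are $g_ig_{i+2}$, $g_{i+1}g_{i+2}$, and $g_{i+1}g_{i+3}$.
This contradicts $k\ge4$.
\end{proof}

Let $b(\mathcal C)$ be the number of inactive vertices in $Z$.
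The sets $P_{i+1}\setminus Q_i$ are disjoint subsets of $Z$ and contain no active vertex.
By Claim~\ref{clm:rigid}, at least $(s-4)/4$ indices are not rigid.
So one of the inequalities in~\eqref{eq:pair} is strict for at least $(s-4)/4-b(\mathcal C)$ indices.
Summing~\eqref{eq:pair} over $i$ and using $y_1,y_s\le k$, we obtain
\[
2y(\mathcal C)-2k\le2|Z|-\frac{s-4}{4}+b(\mathcal C).
\]
This also holds when $s\le1$.
Since $s\ge y(\mathcal C)/k$, it follows that
\[
\Bigl(2+\frac1{4k}\Bigr)y(\mathcal C)\le2|Z(\mathcal C)|+b(\mathcal C)+2k+1.
\]
Summing over all chains and using~\eqref{eq:lower} gives
\[
\Bigl(2+\frac1{4k}\Bigr)\bigl(n-(8k+1)w\bigr)\le2n+8kw+(4k+2)w.
\]
Hence $n\le(112k^2+24k+1)w\le120k^2w$.
\end{proof}

\section{Concluding remarks}

Chu~\cite{Chu26} applied his prescribed-set theorem to the vertices covered by a maximum removable matching.
The same step turns Theorem~\ref{thm:prescribed} into a statement about deleting many arcs at once.

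\begin{corollary}
Let $k\ge2$, and let $D$ be a $k$-connected digraph of order $n$ with minimum out-degree at least $k+1$.
Then $D$ has a set $M$ of at least $2n/(k+5)^2$ arcs, with distinct tails, such that $D-M$ is $k$-connected.
\end{corollary}
\begin{proof}
Let $M$ be a maximal set of arcs with distinct tails such that $D-M$ is $k$-connected, and let $W$ be the set of these tails.
In $D-M$, every vertex outside $W$ has out-degree at least $k+1$, and no arc with tail outside $W$ is $k$-removable.
Theorem~\ref{thm:prescribed} gives $2n\le(k+5)^2|M|$.
\end{proof}

Let $c_k$ be the largest constant for which the statement in Problem~\ref{prob:linear} holds.
Theorems~\ref{thm:main} and~\ref{thm:example} show that
\[
\frac{2}{(k+5)^2}\le c_k\le\frac{3}{k^2+k+3}
\]
for every $k\ge2$.
The two bounds differ by a factor that tends to $3/2$.
We have not determined $c_k$ exactly, and we expect the upper bound to be asymptotically correct.
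We also do not know whether the quadratic dependence on $k$ in Theorem~\ref{thm:arc-linear} is necessary.

\end{document}
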